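\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newcommand{\QCBZ}{\mathsf{QCB_0}}
\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfGamma}{\mathbf{\Gamma}}
\newcommand{\bfLam}{\mathbf{\Lambda}}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\rng}{\mathit{rng}}
\newcommand{\EQ}{\mathit{EQ}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\oinf}{\omega_\infty}
\newcommand{\Nk}[1]{\mathbb{N}\langle#1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{definition}[lemma]{Definition}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hspace*{\fill}$\Box$\par\bigskip}
\newenvironment{proof*}[1]{{\noindent\bf Proof} (#1){\bf.}}{\hspace*{\fill}$\Box$\par\bigskip}

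\begin{document}

\title{Distance Functions and the Hyperprojective Complexity\\ of the Continuous Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schr\"oder and Selivanov proved that the non-empty $\bfSig^1_\alpha$-subsets of the Baire space are
the continuous images of the Kleene-Kreisel space $\Nk{\alpha}$, and they determined the exact position
of each $\Nk{\alpha}$ in the hyperprojective hierarchy of qcb$_0$-spaces.
We give a short proof of these results for all countable types.
By sending a point of the Cantor space to its distance function, we obtain the stronger fact that
every non-empty $\bfPi^1_\alpha$-set is a retract of $\Nk{\alpha+1}$.
No isomorphisms between types are needed.
We also shorten the proofs of their theorems on the category of hyperprojective qcb$_0$-spaces.
\end{abstract}

\section{Introduction}\label{in}

In Computable Analysis the points of a space are named by elements of the Baire space $\calN$.
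The sequential spaces for which this can be done admissibly are the qcb$_0$-spaces \cite{sch:phd}.
Among them are the spaces of continuous functionals of Kleene and Kreisel \cite{kl59,kr59}.
One can classify a qcb$_0$-space by the descriptive complexity of the relation
``$p$ and $q$ name the same point''.

Schr\"oder and Selivanov carried out this classification for the functionals of finite types in \cite{scs13},
and for the spaces $\Nk{\alpha}$ of all countable types in \cite{scs14}.
Their main result \cite[Theorems 6.1 and 6.4]{scs14} identifies the non-empty $\bfSig^1_\alpha$-sets with the
continuous images of $\Nk{\alpha}$ and gives the exact level of every $\Nk{\alpha}$.
It has since been applied to the base complexity of qcb$_0$-spaces (see \cite{ho17}).
Its ancestor is Kreisel's representation of projective predicates by quantifiers over continuous functionals
(see \cite[Theorem 5.22]{no80} and \cite{no81}).

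The proof in \cite{scs14}, the only one we know for transfinite types, has two substantial ingredients.
The first, imported from \cite{scs13}, presents the complement of a continuous image of $Y$
as a continuous image of $\calN\times\omega^Y$. It is applied at both successor and limit levels.
The second is a calculus of homeomorphisms between products and exponentials of the spaces $\Nk{\alpha}$
\cite[Proposition 5.2 and Lemma 5.3]{scs14}. It absorbs the factor $\calN$ and is needed again for the limit types.

In this paper we prove the full result without either ingredient. We use three observations.
\begin{itemize}
\item A point of the Cantor space lies outside a dense set iff its distance function has no zero on that set,
and this function determines the point. By compactness, the complement of a dense continuous image of $Y$
is then a \emph{retract} of $\omega^Y$, with no extra factor.
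\item A countable intersection is the diagonal of a product, so the limit step needs no complementation.
\item The lower bound at a limit type follows by diagonalizing in each coordinate separately.
\end{itemize}

Several of our tools are old. Forming the functional that returns a least witness, and testing it on a dense
sequence, is the device behind Kreisel's theorem; as we recall it, it also underlies the complementation result of
\cite{scs13}. Describing a point by its distances to a dense sequence is the usual way of embedding a space in the
Hilbert cube \cite[Theorem 4.14]{ke95}, and the coordinatewise diagonalization is that of K\"onig's inequality.
The upper bounds and the use of Cantor's argument at successor types are essentially as in \cite{scs14}.
Our contribution is the shorter route through retracts.

Sections \ref{prelim} and \ref{sec:hier} contain the background, and Section \ref{sec:func} the upper bounds.
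The main theorem is proved in Section \ref{sec:main}.
In Section \ref{categ}, which is not needed for the main theorem, we reprove Theorems 7.1 and 7.2 of \cite{scs14}.
No result of \cite{scs13,scs14} is assumed.

\section{Notation and preliminaries}\label{prelim}

\subsection{Topological spaces}

We write $\omega$ for the discrete space of natural numbers, $\oinf=\omega\cup\{\infty\}$ for its one-point
compactification, and $\calC=2^\omega\subseteq\calN=\omega^\omega$ for the Cantor space.
Finite and countable powers of $\calN$ are identified with $\calN$ by fixed homeomorphisms.
A space $P$ is a \emph{retract} of $X$ if there are continuous maps $s\colon P\to X$ and $r\colon X\to P$
with $rs=\mathit{id}_P$. This relation is transitive and is preserved by products.
The next fact is classical \cite[Theorem 7.3]{ke95}.

\begin{lemma}\label{l:closed}
If $T\subseteq\calN$ and $F$ is a non-empty closed subset of $T$, then there is a continuous
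$\rho\colon T\to F$ which is the identity on $F$.
\end{lemma}

\begin{proof}
For each finite string $\sigma$ that has an extension in $F$, choose such an extension $a_\sigma$.
For $p\in T\setminus F$ let $\rho(p):=a_\sigma$, where $\sigma$ is the longest initial segment of $p$
with an extension in $F$; it exists because $F$ is closed in $T$. For $p\in F$ let $\rho(p):=p$.
Suppose $p,q\in T$ both extend $\tau$. If $\tau$ has an extension in $F$, then $\rho(p)$ and $\rho(q)$ both extend
$\tau$. Otherwise $\rho(p)=\rho(q)$. Hence $\rho$ is continuous.
\end{proof}

\subsection{Admissible representations and qcb$_0$-spaces}

A \emph{qcb$_0$-space} is a $T_0$-quotient of a countably based space. In particular it is separable and sequential.
A continuous surjection $\delta$ from a subspace of $\calN$ onto $X$ is an \emph{admissible representation} of $X$
if every continuous map from a subspace of $\calN$ to $X$ has the form $\delta g$ with $g$ continuous.
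For example, $\mathit{id}_\calN$ is admissible for $\calN$, and $p\mapsto p(0)$ is admissible for $\omega$. We put
\[ \EQ(\delta):=\{(p,q)\in\dom(\delta)^2\mid\delta(p)=\delta(q)\}. \]
We use the following basic facts from \cite{sch:phd}; see \cite{sch20} for a survey.
\begin{itemize}
\item[(Q1)] Every qcb$_0$-space has an admissible representation, and each such representation is a quotient map.
\item[(Q2)] The category $\QCBZ$ of qcb$_0$-spaces and continuous maps is cartesian closed and has countable products.
The points of $Y^X$ are the continuous maps from $X$ to $Y$. Products carry the sequentialization of the product
topology, so they are the usual ones for subspaces of $\calN$.
\item[(Q3)] If each $\delta_k$ is admissible for $X_k$, then $(p_k)_k\mapsto(\delta_k(p_k))_k$ is admissible for
$\prod_kX_k$.
\item[(Q4)] There is a partial continuous $u$ from $\calN^2$ to $\calN$ with $G_\delta$-domain such that,
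for admissible representations $\delta$ of $X$ and $\gamma$ of $Y$, the following representation of $Y^X$ is admissible:
$\gamma^\delta(p)=f$ iff $\gamma(u(p,q))=f(\delta(q))$ for all $q\in\dom(\delta)$.
\end{itemize}
From the definition in (Q4) we get
\begin{equation}\label{eq:exp}
 (p,p')\in\EQ(\gamma^\delta)\iff\forall(q,q')\in\EQ(\delta).\ \big(u(p,q),u(p',q')\big)\in\EQ(\gamma),
\end{equation}
where both values of $u$ are required to exist. Indeed, the right side says that $u(p,\cdot)$ and $u(p',\cdot)$
induce one and the same function from $X$ to $Y$, and this function is continuous by (Q1).

\section{The hyperprojective hierarchies of sets and of spaces}\label{sec:hier}

All pointclasses below consist of subsets of $\calN$ and its powers. The subscripts $\sigma$ and $\delta$ stand for
countable unions and intersections, $\lambda$ is always a non-zero countable limit ordinal, and
$\bfSig^1_{<\lambda}:=\bigcup_{\beta<\lambda}\bfSig^1_\beta$ (similarly for $\bfPi$).
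The following definition is that of \cite{scs14}, with a name given to the class that is projected.

\begin{definition}
Let $\bfSig^1_0$ be the class of $F_\sigma$-sets, and let $\bfPi^1_\alpha$ consist of the complements of
$\bfSig^1_\alpha$-sets. For $1\leq\alpha<\omega_1$, the $\bfSig^1_\alpha$-sets are the projections along $\calN$
of the $\bfLam_\alpha$-sets, where
\[ \bfLam_{\beta+1}:=\bfPi^1_\beta\qquad\text{and}\qquad\bfLam_\lambda:=(\bfSig^1_{<\lambda})_\delta. \]
For a pointclass $\bfGamma$, a qcb$_0$-space is in $\QCBZ(\bfGamma)$ if it has an admissible representation
$\delta$ with $\EQ(\delta)\in\bfGamma$.
\end{definition}

We need only routine closure properties, which we verify for completeness and then use freely.

\begin{proposition}\label{p:closure}
Let $\alpha<\omega_1$.
\begin{enumerate}
\item $\bfSig^1_\alpha$ and $\bfPi^1_\alpha$ are closed under continuous preimages and under finite unions and
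intersections.
\item $\bfSig^1_\beta\cup\bfPi^1_\beta\subseteq\bfSig^1_\alpha\cap\bfPi^1_\alpha$ for $\beta<\alpha$.
\item For $\alpha\geq1$, the class $\bfSig^1_\alpha$ contains $\bfLam_\alpha$ and the Borel sets, and it is closed under
projections. If $A\in\bfSig^1_\alpha$ and $g\colon A\to\calN$ is continuous, then $g(A)\in\bfSig^1_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
A dummy witness gives $\bfLam_\alpha\subseteq\bfSig^1_\alpha$. We prove (1) and (2) by induction; for $\alpha\leq1$
they are classical. Let $\alpha\geq2$. By the induction hypothesis and distributivity, $\bfLam_\alpha$ has the
properties in (1). They pass to projections, since two witnesses can be paired.

In (2) it suffices to show inclusion in $\bfSig^1_\alpha$. For limit $\alpha$ the left side lies in $\bfLam_\alpha$.
For $\alpha=\eta+1$ the only new inclusion is $\bfSig^1_\eta\subseteq\bfSig^1_\alpha$, which follows from
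$\bfLam_\eta\subseteq\bfPi^1_\eta$. For successor $\eta$ the latter holds by the induction hypothesis.
For limit $\eta$ it holds because a union of sets $A_k\in\bfSig^1_{<\eta}=\bfPi^1_{<\eta}$ is defined by
$\exists p\,\forall k\,(p(0)\neq k\vee x\in A_k)$.

For (3), Borel sets are analytic, two projections merge into one, and the graph of $g$ is the intersection of
$A\times\calN$ with a closed set.
\end{proof}

\section{Continuous functionals of countable types}\label{sec:func}

\begin{definition}[\cite{scs14}]
The spaces of \emph{continuous functionals of countable types} are formed in $\QCBZ$ by
$\Nk{0}:=\omega$, $\Nk{\alpha+1}:=\omega^{\Nk{\alpha}}$ and $\Nk{\lambda}:=\prod_{\alpha<\lambda}\Nk{\alpha}$.
\end{definition}

They are all non-empty, and $\Nk{1}=\calN$. Counting quantifiers gives the upper bounds.

\begin{proposition}\label{p:upper}
$\Nk{\alpha}\in\QCBZ(\bfLam_\alpha)$ for $1\leq\alpha<\omega_1$.
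\end{proposition}

\begin{proof}
Put $\delta_0(p):=p(0)$ and $\delta_1:=\mathit{id}_\calN$; then $\EQ(\delta_0)$ and $\EQ(\delta_1)$ are closed.
Suppose $\beta\geq1$ and $\EQ(\delta_\beta)\in\bfLam_\beta\subseteq\bfSig^1_\beta$, and let
$\delta_{\beta+1}:=\delta_0^{\delta_\beta}$. By \eqref{eq:exp}, the complement of $\EQ(\delta_{\beta+1})$ is a
projection of the intersection of a $\bfSig^1_\beta$-set with a Borel set. So $\EQ(\delta_{\beta+1})\in\bfPi^1_\beta$.
At a limit let $\delta_\lambda$ be given by (Q3). Then $\EQ(\delta_\lambda)$ is an intersection of continuous
preimages of the sets $\EQ(\delta_\beta)$, $\beta<\lambda$, and so lies in $\bfLam_\lambda$.
\end{proof}

\section{The position of the continuous functionals in the hierarchies}\label{sec:main}

We can now state the main theorem, which combines Theorems 6.1 and 6.4 of \cite{scs14}.

\begin{theorem}\label{th:main}
Let $1\leq\alpha<\omega_1$ and let $\lambda$ be a countable limit ordinal.
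\begin{enumerate}
\item A non-empty set $B\subseteq\calN$ is in $\bfSig^1_\alpha$ iff $B=\rng(f)$ for some continuous
$f\colon\Nk{\alpha}\to\calN$.
\item $\Nk{\alpha+1}\in\QCBZ(\bfPi^1_\alpha)\setminus\QCBZ(\bfSig^1_\alpha)$.
\item $\Nk{\lambda}\in\QCBZ((\bfPi^1_{<\lambda})_\delta)\setminus\QCBZ((\bfSig^1_{<\lambda})_\sigma)$.
\end{enumerate}
\end{theorem}

The heart of the proof is the following lemma.

\begin{lemma}\label{l:key}
Let $Y$ be a qcb$_0$-space and let $f\colon Y\to\calC$ be continuous with dense range.
If $P:=\calC\setminus\rng(f)$ is non-empty, then it is a retract of $\omega^Y$.
\end{lemma}

\begin{proof}
Let $\Delta(x,z)\in\oinf$ be the length of the longest common initial segment of $x,z\in\calC$, so that $2^{-\Delta}$
is the usual metric. For $x\in\calC$ define the continuous function
\[ h_x\colon Y\to\oinf,\qquad h_x(y):=\Delta(x,f(y)). \]
Then $h_x\in\omega^Y$ iff $x\in P$.

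Fix a dense sequence $(y_n)_n$ in $Y$. A continuous $h\colon Y\to\oinf$ is determined by its trace
$t(h):=(h(y_n))_n$, because $\oinf$ is Hausdorff. So, with $T:=t(\omega^Y)\subseteq\calN$ and $e(x):=t(h_x)$, we have
\[ e(x)\in T\iff x\in P. \]
The map $e\colon\calC\to(\oinf)^\omega$ is continuous. It is injective, since for $x\neq x'$ some $f(y_n)$ is closer
to $x$ than to $x'$. By compactness, $e$ is a homeomorphism onto a closed set.
Hence $e(P)=e(\calC)\cap T$ is closed in $T$, and Lemma \ref{l:closed} provides a retraction $\rho\colon T\to e(P)$.

By cartesian closedness, $x\mapsto h_x$ is a continuous map from $P$ to $\omega^Y$, and $t$ is continuous on $\omega^Y$.
The continuous map $e^{-1}\rho\,t\colon\omega^Y\to P$ sends $h_x$ back to $x$.
\end{proof}

\begin{proposition}\label{p:retract}
Let $1\leq\alpha<\omega_1$. Every non-empty $\bfLam_\alpha$-set $P\subseteq\calN$ is a retract of $\Nk{\alpha}$.
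Hence every non-empty $\bfSig^1_\alpha$-set is a continuous image of $\Nk{\alpha}$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by projecting. We prove the first by induction.
For $\alpha=1$, the $G_\delta$-set $P$ is a zero-dimensional Polish space, hence homeomorphic to a closed subset of
$\calN$ \cite[Theorems 3.11 and 7.8]{ke95}, and Lemma \ref{l:closed} applies.

Let $\alpha=\beta+1$ with $\beta\geq1$. Embed $\calN$ in $\calC$ by $j(p):=0^{p(0)}1\,0^{p(1)}1\cdots$.
The set $\calC\setminus j(\calN)$ of eventually zero sequences is countable and dense. So
\[ \calC\setminus j(P)=(\calC\setminus j(\calN))\cup j(\calN\setminus P) \]
is a dense $\bfSig^1_\beta$-subset of $\calC$, and by the induction hypothesis it is a continuous image of $\Nk{\beta}$.
By Lemma \ref{l:key}, $j(P)$ is a retract of $\Nk{\beta+1}$.

Let $\alpha$ be a limit. Write $P=\bigcap_kA_k$ with $A_k\in\bfPi^1_{\beta_k}$ and $\beta_0<\beta_1<\cdots<\alpha$.
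Then $P$ is homeomorphic to the closed set of constant sequences in $\prod_kA_k\subseteq\calN^\omega$, so it is a
retract of $\prod_kA_k$ by Lemma \ref{l:closed}. By the induction hypothesis this product is a retract of
$\prod_k\Nk{\beta_k+1}$. The latter is a subproduct of $\Nk{\alpha}$, and therefore a retract of it.
\end{proof}

\begin{proof*}{Theorem \ref{th:main}}
For each class $\bfGamma$ in the theorem, $\EQ(\delta)\in\bfGamma$ implies
$\dom(\delta)=\{p\mid(p,p)\in\EQ(\delta)\}\in\bfGamma$.

(1) One direction is Proposition \ref{p:retract}. Conversely, $\rng(f)$ is the image under $f\delta_\alpha$ of the set
$\dom(\delta_\alpha)$, which is in $\bfSig^1_\alpha$ by Proposition \ref{p:upper}.

(2) The upper bound is Proposition \ref{p:upper}. For the lower bound we show:
\begin{center}
$(*)$\quad no $\bfSig^1_\alpha$-set can be mapped continuously onto $\Nk{\alpha+1}$.
\end{center}
Otherwise Proposition \ref{p:retract} would give a continuous surjection $g\colon\Nk{\alpha}\to\omega^{\Nk{\alpha}}$.
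But the continuous function $y\mapsto g(y)(y)+1$ is not in the range of $g$.

(3) The upper bound is Proposition \ref{p:upper}, as $\bfSig^1_{<\lambda}=\bfPi^1_{<\lambda}$.
Let $\delta\colon\bigcup_kD_k\to\Nk{\lambda}$ be continuous, where $D_k\in\bfSig^1_{\beta_k}$; we may assume
$0<\beta_0<\beta_1<\cdots<\lambda$. By $(*)$, for each $k$ some $z_k\in\Nk{\beta_k+1}$ is not the
$(\beta_k+1)$-th coordinate of any point of $\delta(D_k)$. A point of $\Nk{\lambda}$ having all the $z_k$ as its respective
coordinates lies in no $\delta(D_k)$. So $\delta$ is not surjective.
\end{proof*}

\section{The category of hyperprojective qcb$_0$-spaces}\label{categ}

Let $\HP:=\bigcup_{\alpha<\omega_1}\bfSig^1_\alpha$. Countably many $\HP$-sets always lie in a single level.
So by Proposition \ref{p:closure}, $\HP$ is closed under complements, countable unions and intersections, continuous
preimages and quantifiers over $\calN$, and it contains the graph of every continuous map from an $\HP$-set to $\calN$.
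We call the spaces in $\QCBZ(\HP)$ \emph{hyperprojective}. The Sierpinski space $\IS$ is one of them: it is admissibly
represented by sending $0^\omega$ to $\bot$ and all other points to $\top$.

We need the remaining constructions of $\QCBZ$ from \cite{sch:phd}.
Countable coproducts are topological sums, admissibly represented by $k\cdot p\mapsto(k,\delta_k(p))$.
A subset with the sequentialized subspace topology is called a \emph{sequential subspace}; it is admissibly represented by
corestriction. Equalizers are sequential subspaces. Coequalizers are the $T_0$-quotients of topological coequalizers,
so they are surjective.

\begin{theorem}[{\cite[Theorems 7.1 and 7.2]{scs14}}]
The full subcategory $\QCBZ(\HP)$ is closed under the exponentials, countable limits and countable colimits of $\QCBZ$.
Every full subcategory $\sfC$ of $\QCBZ$ with these closure properties contains a homeomorphic copy of each
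hyperprojective space.
\end{theorem}

\begin{proof}
Closure under exponentials follows from \eqref{eq:exp}. Closure under countable products and coproducts is immediate
from their representations.

Let $f,f'\colon X\to Y$ be continuous, and let $\delta,\gamma$ be admissible representations of $X,Y$ with
$\EQ(\delta),\EQ(\gamma)\in\HP$. Write $f\delta=\gamma g$ with $g$ continuous on $\dom(\delta)$. The relation
$f\delta(p)=\gamma(q)$ is equivalent to $(g(p),q)\in\EQ(\gamma)$, so it is in $\HP$; the same holds for $f'$.
Quantifying over $p$, respectively $q$, shows that the sets of names of points of $\rng(f)$ and of
$\{x\mid f(x)=f'(x)\}$ are in $\HP$. So images and equalizers, as sequential subspaces, are hyperprojective.

Let $c\colon Y\to Z$ be the coequalizer of $f,f'$. By cartesian closedness, $\IS^Z$ is the equalizer of the two
induced maps $\IS^Y\to\IS^X$. Hence $\IS^Z$ and $\IS^{\IS^Z}$ are hyperprojective.
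Consider the continuous map $i\colon Z\to\IS^{\IS^Z}$, $i(z)(h):=h(z)$, which is also used in \cite{sch:phd,scs14}.
Evaluating at characteristic functions of open sets shows that $i$ is injective and that $i(z_n)\to i(z)$ implies $z_n\to z$.
So $Z$ is homeomorphic to the sequential subspace $\rng(i)=\rng(ic)$, which is hyperprojective by the previous paragraph.
All countable limits and colimits are built from the constructions considered.

For minimality, assume that $\sfC$ is closed under homeomorphisms. It contains the empty coproduct $\emptyset$ and the empty
product $\mathbf 1$. (In \cite{scs14} it is assumed that $\IS\in\sfC$; then these two spaces also arise as equalizers of maps
$\IS\to\IS$.) So $\sfC$ contains the countable coproduct $\omega$ of copies of $\mathbf 1$, and hence every $\Nk{\alpha}$.
A retract given by $(s,r)$ is an equalizer of $sr$ and the identity. By Proposition \ref{p:retract}, $\sfC$ therefore
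contains every $\HP$-subspace of $\calN$. Finally, if $\delta$ is admissible for $X$ and $\EQ(\delta)\in\HP$, then by (Q1)
$X$ is the coequalizer of the two projections $\EQ(\delta)\to\dom(\delta)$. Thus $X\in\sfC$.
\end{proof}

\section{Final remarks}

Passing to the Cantor space is what makes Lemma \ref{l:key} short. The standard copy of $\calN$ in $\calC$ has a dense
complement, so the density hypothesis costs nothing, and compactness makes $e(P)$ closed in $T$.
With $\calN$ in place of $\calC$ the range of $e$ would not be closed: the sequence $e(n0^\omega)$ would converge to
$0^\omega\in T$, which is not a value of $e$.

Like the theorems of \cite{scs14}, our statements concern boldface classes and continuous maps.
The points $a_\sigma$ in Lemma \ref{l:closed} are chosen non-effectively, so we make no claim about computable retractions.

\begin{thebibliography}{ScS14}

\bibitem[Ho17]{ho17}
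M.~Hoyrup. Results in descriptive set theory on some represented spaces. arXiv:1712.03680, 2017.

\bibitem[Ke95]{ke95}
A.S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, New York, 1995.

\bibitem[Kl59]{kl59}
S.C.~Kleene. Countable functionals. In: \emph{Constructivity in Mathematics} (A.~Heyting, ed.),
North-Holland, Amsterdam, 1959, 81--100.

\bibitem[Kr59]{kr59}
G.~Kreisel. Interpretation of analysis by means of constructive functionals of finite types.
In: \emph{Constructivity in Mathematics} (A.~Heyting, ed.), North-Holland, Amsterdam, 1959, 101--128.

\bibitem[No80]{no80}
D.~Normann. \emph{Recursion on the Countable Functionals}. Lecture Notes in Mathematics 811, Springer, 1980.

\bibitem[No81]{no81}
D.~Normann. Countable functionals and the projective hierarchy. \emph{Journal of Symbolic Logic} 46 (1981), 209--215.

\bibitem[Sch03]{sch:phd}
M.~Schr\"oder. \emph{Admissible Representations for Continuous Computations}. PhD thesis, FernUniversit\"at Hagen, 2003.

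\bibitem[Sch20]{sch20}
M.~Schr\"oder. Admissibly represented spaces and qcb-spaces. arXiv:2004.09450, 2020.

\bibitem[ScS13]{scs13}
M.~Schr\"oder and V.~Selivanov. Some hierarchies of qcb$_0$-spaces. arXiv:1304.1647, 2013.

\bibitem[ScS14]{scs14}
M.~Schr\"oder and V.~Selivanov. Hyperprojective hierarchy of qcb$_0$-spaces. arXiv:1404.0297, 2014.

\end{thebibliography}
\end{document}
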